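\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14.5cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathbf}
\newcommand{\on}{\operatorname}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\un}{\mathbb{I}}
\newcommand{\Emb}{\on{Emb}_f}
\newcommand{\Map}{\on{Map}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\Nat}{\on{Nat}}
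\newcommand{\Act}{\cat{Act}}
\newcommand{\Ib}{\cat{Ib}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\op}{^{\mathrm{op}}}

\title[Natural operations on Hochschild pairs]{The natural operations on higher Hochschild cohomology and factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the operad of all natural operations on the higher Hochschild cohomology and the factorization homology of an $\E_n$-algebra. It receives a map from Horel's higher Kontsevich--Soibelman operad, and we decide when this map is an equivalence. With coefficients in spaces this happens exactly for $n\leq 2$. Over a nonzero commutative ring or over the sphere spectrum it happens exactly for $n=1$. Over a field, the $\E_{n+1}$-structure accounts for all operations on Hochschild cohomology if and only if $n=1$, or $n=2$ and the characteristic is positive. For ring spectra the answer is unchanged if naturality is only required inside the category of spectra. In particular, the endomorphism spectrum of $\mathrm{THH}$ as a functor on ring spectra is $\Sph[S^1]$.
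\end{abstract}

\maketitle
\tableofcontents

Hochschild cohomology acts on Hochschild homology in the way polyvector fields act on differential forms. There is a product, a bracket, a contraction, a Lie derivative and a de Rham differential, and they satisfy Cartan's identities. At the level of chains, these operations are organized by the two-colored operad $\KS$ of Kontsevich and Soibelman \cite{KS,DTT}.

Horel \cite{Ho} extended this picture to ring spectra and to higher dimensions. Let $A$ be an $\E_n$-algebra, $Z(A)$ its higher Hochschild cohomology and $M$ a closed framed $n$-manifold. He shows that $(Z(A),\int_MA)$ is an algebra over an operad that we denote $\KS_M$ (it is $M^{\circlearrowright}_\tau\mathcal{M}od$ in \cite{Ho}). Its colors are $a$ and $m$, and its nonempty spaces of operations are
\begin{align*}
\KS_M(a^{\boxplus k};a)&=\E_{n+1}(k),\\
\KS_M(a^{\boxplus k}\boxplus m;m)&=\Emb(M\times[0,1)\sqcup D^{\sqcup k},M\times[0,1)),
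\end{align*}
where $D$ is the $(n+1)$-disk. For $M=S^1$ this is $\KS$.

In this paper we replace $\KS_M$ by the largest operad that acts naturally. Fix a category of coefficients $\cat K$, either the category $\cat S$ of spaces or the category of modules over a commutative ring spectrum $R$. An operation is \emph{natural} if it is defined for $\E_n$-algebras in all presentably symmetric monoidal $\cat K$-linear categories and commutes with the functors between them (definition \ref{def-nat}). Natural operations form an operad $\Nat$ enriched in $\cat K$. Its colors are $Z$ and the $\int_M$. It acts on $Z(A)$ and the $\int_MA$ for every $A$, and Horel's action factors through it.

Write $\un[Y]$ for the object of $\cat K$ generated by a space $Y$. Let $E_M=\un[\Emb(-,M)]$ be the right $\E_n$-module of a framed manifold $M$. Let $\A=\un[\E_n]$, which is an object of the category $\Ib$ of infinitesimal $\E_n$-bimodules, and put $G_n=\Hom_{\Ib}(\A,\A)$. Since $\int_{M\sqcup M'}=\int_M\otimes\int_{M'}$, the following theorem covers all arities.

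\begin{theo}\label{A}
For framed $n$-manifolds $M$ and $N$ and for $k\geq0$, there are equivalences
\begin{align*}
\textstyle\Nat(Z^{\otimes k}\otimes\int_M;\int_N)&\simeq \Hom(E_M,E_N)\otimes\un[\Conf(k,N\times\R)],\\
\textstyle\Nat(Z^{\otimes k}\otimes\int_M;Z)&\simeq \Hom_{\Ib}(E_M\otimes\A,\A)\otimes\un[\Conf(k,\R^{n+1})].
\end{align*}
For $M$ closed, the map $\un[\KS_M]\to\Nat$ is the identity on the configuration spaces, tensored with the canonical map $\un[\Emb(M,M)]\to\Hom(E_M,E_M)$ for the output $m$, and with the unit $\un\to G_n$ for the output $a$.
\end{theo}

For $\cat K=\cat S$, the space $\Hom(E_M,E_N)$ is the limit of the embedding calculus tower for framed embeddings \cite{BW}, and $G_n\simeq\Omega^{n+1}\on{Aut}(\E_n)$ by \cite{DT}. Thus the operations $Z^{\otimes k}\to Z$ form the space $\Omega^{n+1}\on{Aut}(\E_n)\times\E_{n+1}(k)$.

We call $\KS_M$ \emph{complete} over $\cat K$ if $\un[\KS_M]\to\Nat$ is an equivalence in the arities $(a^{\boxplus k};a)$ and $(a^{\boxplus k}\boxplus m;m)$ for all $k$.

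\begin{theo}\label{B}
Let $M$ be a closed connected framed $n$-manifold.
\begin{enumerate}
\item If $n=1$, then $\KS_M$ is complete over every commutative ring spectrum.
\item Over $\cat S$, the operad $\KS_M$ is complete if and only if $n\leq2$.
\item Let $R$ be a nonzero commutative ring or the sphere spectrum. Then $\KS_M$ is complete over $R$ if and only if $n=1$. The operad of natural operations on $Z$ alone is $R[\E_{n+1}]$ if and only if $n=1$, or $n=2$ and the mapping spectrum $\Hom(\Q,R)$ vanishes.
\end{enumerate}
\end{theo}

The last condition holds for $\Z_p$ and for rings of positive characteristic. It fails for $\Q$, $\Z$ and $\Sph$. For $n=1$ we also find the operations in all other arities (theorem \ref{dim1}).

One may object that a natural operation has to exist in many categories at once. For ring spectra this requirement can be dropped. Since $Z$ is not a functor, one considers algebras $(B,A)$ over the swiss-cheese operad, that is, $\E_n$-algebras $A$ with an $\E_{n+1}$-map $B\to Z(A)$. Maps of such pairs play the role of smooth maps $f$ together with $f$-related vector fields.

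\begin{theo}\label{C}
Let $R=\Sph$ or $\Q$, and consider functors of a swiss-cheese algebra $(B,A)$ in $\Mod_R$. The spectrum of natural transformations $B^{\otimes k}\otimes\int_MA\to\int_NA$ is given by the first formula of theorem \ref{A}. The spectrum of natural $A$-module maps $B^{\otimes k}\otimes\int_MA\otimes A\to A$ is given by the second.
\end{theo}

It follows that the circle action gives all endomorphisms of $\mathrm{THH}$ as a functor on ring spectra (corollary \ref{thh}). Ramzi \cite{Ra}, and independently Efimov, proved the corresponding statement for $\mathrm{THH}$ as a functor on stable categories. The case of ring spectra is left open in \cite{Ra}.

Horel's theorem for $n=1$ was made Morita invariant and equivariant by Iwanari \cite{Iw}. See \cite{Ch,Re} for its interaction with periodic cyclic homology and with the cyclotomic structure. The closest predecessors of our results also concern $n=1$. Batanin and Markl \cite{BM} proved that the strict natural operations on Hochschild cochains form an $\E_2$-operad. Wahl \cite{Wa} studied formal operations on Hochschild chains of differential graded algebras, and our notion of naturality follows hers. Theorem \ref{B}(1) extends this line of results to the pair and to spectral coefficients. In characteristic zero, the Hochschild cohomology $G_n$ of the operad $\E_n$ is governed by graph complexes \cite{Wi,FTW}, and its nontriviality for $n\geq2$ is known from that work. Its relation to deformations of the operad over a general ring is treated in \cite{HH}. Our main external inputs are the swiss-cheese theorem \cite{Th,CS,HA}, the delooping theorem of Ducoulombier and Turchin \cite{DT}, and the convergence of embedding calculus for surfaces \cite{KK}.

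We do not settle theorem \ref{B}(3) for all commutative ring spectra, for instance for $p$-complete ones. Theorem \ref{C} is proved only for $\Sph$ and $\Q$.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section 1 recalls right modules and infinitesimal bimodules.
\item Section 2 computes the operations on the universal swiss-cheese algebra.
\item Section 3 defines natural operations and proves theorem \ref{A}.
\item Section 4 proves theorem \ref{C}.
\item Sections 5 and 6 prove theorem \ref{B}, for $n=1$ and for $n\geq2$ respectively.
\end{itemize}

\subsection*{Conventions}
Categories are $\infty$-categories, and large limits are taken in a larger universe. A \emph{tensor category} is a presentably symmetric monoidal category under $\cat K$. A \emph{tensor functor} is a colimit preserving symmetric monoidal functor under $\cat K$. We write $\Map$ for mapping spaces and $\Hom$ for mapping objects in $\cat K$. Modules over an ordinary ring are understood in the derived sense. We fix $n\geq1$, and operads are unital. An $n$-manifold is the interior of a compact smooth manifold, so its configuration spaces have finite homotopy type. The spaces of framed embeddings $\Emb$ are those of \cite[\S5]{Ho}.

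\section{Modules over the little disks operad}

\subsection*{Right modules}
Let $\cat E_n$ be the PROP of $\E_n$. Its objects are the finite disjoint unions of copies of $\R^n$ and its morphisms are the framed embeddings. The category of right modules $\cat R=\on{Fun}(\cat E_n\op,\cat K)$ is a tensor category for the convolution product. The representable module $\A=E_{\R^n}$ is the universal $\E_n$-algebra: tensor functors $\cat R\to\cat C$ are the same as $\E_n$-algebras $A$ in $\cat C$. The functor corresponding to $A$ sends $E_M$ to $\int_MA$. We have $E_{M\sqcup N}\simeq E_M\otimes E_N$ and
\begin{equation}\label{sifted}
E_M\simeq\colim_{U\in(\cat E_n)_{/M}}E_U .
\end{equation}
The indexing category is sifted \cite[\S5.5.2]{HA}.

\subsection*{Infinitesimal bimodules}
By a module over an $\E_n$-algebra $A$ we mean an operadic module. These are the left modules over $U_A=\int_{\R^n-0}A$, by \cite[Proposition 3.16]{Fr}. The Hochschild cohomology $Z(A)$ is the object representing $X\mapsto\Map_A(X\otimes A,A)$.

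\begin{defi}
We denote by $\Ib$ the category of $\A$-modules in $\cat R$.
\end{defi}

Evaluation in arity $j$ preserves colimits and is corepresented by the free module $F_j=U_\A\otimes\A^{\otimes j}$. These evaluations are jointly conservative. Hence $\Ib\simeq\on{Fun}(\cat I\op,\cat K)$, where $\cat I$ is the full subcategory on the $F_j$ in the case $\cat K=\cat S$. The $F_j$ are the free infinitesimal bimodules on one generator. So for $\cat K=\cat S$, the mapping spaces of $\Ib$ are the derived mapping spaces of infinitesimal bimodules of \cite{DT}.

\begin{lemm}\label{lem-sifted}
Let $\cat K=\cat S$. The object $E_M\otimes\A$ of $\Ib$ lies in the closure of the $F_j$ under sifted colimits. In particular, its colimit as a presheaf on $\cat I$ is contractible.
\end{lemm}

\begin{proof}
The bar resolution presents it as the geometric realization of the free modules $U_\A\otimes E_{W_p}$, where $W_p=(\R^n-0)^{\sqcup p}\sqcup M\sqcup\R^n$. By \eqref{sifted}, each of these is a sifted colimit of modules $F_j$. The last claim follows because sifted categories are weakly contractible.
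\end{proof}

\begin{lemm}\label{pullout}
Let $P$ be $E_M\in\cat R$ or $E_M\otimes\A\in\Ib$. For any $Q$ in the same category and any finite complex $C$, the map $\Hom(P,Q)\otimes\un[C]\to\Hom(P,Q\otimes\un[C])$ is an equivalence.
\end{lemm}

\begin{proof}
Over a ring spectrum, $\Hom(P,-)$ is exact. Over $\cat S$, we need the space of maps from $P$ to the constant presheaf $C$ to be $C$. This holds because the colimit of $P$ is contractible, by \eqref{sifted} or by \ref{lem-sifted}.
\end{proof}

\section{The universal swiss-cheese algebra}

Let $\E^\partial$ be the swiss-cheese operad in dimension $n+1$. Its colors are the disk $D$ and the half-disk $\R^n\times[0,1)$. Let $\cat R^\partial$ be its tensor category of right modules, and let $(\B,\A)$ be the universal $\E^\partial$-algebra, formed by the two representable modules. The functor $U\mapsto U\times[0,1)$ induces a tensor functor $\iota_!:\cat R\to\cat R^\partial$ sending $\A$ to $\A$. A framed $(n+1)$-manifold with boundary $W$ defines a right module $E_W=\un[\Emb(-,W)]$, and $W\mapsto E_W$ is symmetric monoidal.

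\subsection*{Collars}
The next lemma is essentially contained in \cite[\S\S6--8]{Ho}.

\begin{lemm}\label{collar}
Let $M$ and $N$ be framed $n$-manifolds.
\begin{enumerate}
\item Suppose that each component of $M$ is closed or is a disk. Restriction to the boundary and evaluation at the centers give an equivalence
\[\Emb(M\times[0,1)\sqcup D^{\sqcup k},N\times[0,1))\to\Emb(M,N)\times\Conf(k,N\times(0,1)).\]
\item The canonical map $\iota_!E_N\to E_{N\times[0,1)}$ is an equivalence.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The source is a subspace of $\Emb(M\times[0,1),N\times[0,1))\times\Emb(D^{\sqcup k},N\times[0,1))$. Take a compact family in this product. Precompose with an isotopy that shrinks all disks into compact subsets and then compresses $[0,1)$ towards $0$. This moves the family into the subspace, and it preserves the subspace. So the inclusion is a weak equivalence. The two factors are identified in \cite[\S6]{Ho}.

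(2) Let $V$ range over the open subsets of $N$ that are finite disjoint unions of disks. Those containing a given finite subset of $N$ form a cofiltered poset. By \cite[Theorem A.3.1]{HA}, the colimit of the spaces $\Conf(j,V)\times\Conf(k,V\times(0,1))$ is therefore $\Conf(j,N)\times\Conf(k,N\times(0,1))$. Using (1), we get $E_{N\times[0,1)}\simeq\colim_VE_{V\times[0,1)}$, and similarly $E_N\simeq\colim_VE_V$. For each $V$ the claim is true by definition.
\end{proof}

\subsection*{The swiss-cheese theorem}
For an $\E_n$-algebra $A$ in a tensor category $\cat C$, let $\Act(A)$ be the category of $\E^\partial$-algebras $(B,A)$ extending $A$. It is the category of tensor functors $\cat R^\partial\to\cat C$ under $\cat R$.

By the additivity theorem of Carmona and \v Svraka \cite[\S3]{CS}, an $\E^\partial$-algebra is the same as an associative algebra $B$ and a pointed module $A$ in the category of $\E_n$-algebras. The pointing carries no information, because the unit of that category is initial. In particular there is an action $B\otimes A\to A$. It is a map of $\E_n$-algebras under $A$, hence a map of $A$-modules. We use the following form of Thomas's theorem \cite{Th}.

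\begin{theo}\label{sc}
The category $\Act(A)$ has a terminal object $(Z,A)$. For all $X\in\cat C$, the action induces an equivalence $\Map(X,Z)\to\Map_A(X\otimes A,A)$. Thus $Z\simeq Z(A)$.
\end{theo}

\begin{proof}
By additivity, a terminal object is a center of $A$ in the category of $\E_n$-algebras. It exists by \cite[Corollary 5.3.1.15]{HA}, and it is the centralizer of the identity by \cite[Proposition 5.3.1.8]{HA}. The formula is \cite[Theorem 5.3.1.30]{HA}.
\end{proof}

\subsection*{Operations on the universal algebra}

\begin{prop}\label{universal}
There are equivalences
\begin{align*}
\Hom(\B^{\otimes k}\otimes\iota_!E_M,\iota_!E_N)&\simeq\Hom(E_M,E_N)\otimes\un[\Conf(k,N\times\R)],\\
\Hom_\A(\B^{\otimes k}\otimes\iota_!E_M\otimes\A,\A)&\simeq\Hom_{\Ib}(E_M\otimes\A,\A)\otimes\un[\Conf(k,\R^{n+1})].
\end{align*}
For $M=N$ closed, the map from $\un[\KS_M(a^{\boxplus k}\boxplus m;m)]$ to the first object is as described in theorem \ref{A}. For $M=\varnothing$, so is the map from $\un[\E_{n+1}(k)]$ to the second object given by the action $\B\otimes\A\to\A$.
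\end{prop}

\begin{proof}
The right adjoint of $P\mapsto\B^{\otimes k}\otimes\iota_!P$ sends $Q$ to the right module
\[U\mapsto Q(U\times[0,1)\sqcup D^{\sqcup k}).\]
By \ref{collar}, it sends $\iota_!E_N$ to $E_N\otimes\un[\Conf(k,N\times\R)]$. The first formula follows from \ref{pullout}. An embedding $e\in\KS_M(a^{\boxplus k}\boxplus m;m)$ acts by postcomposition. It therefore corresponds to the pair formed by $e|_M$ and the centers of its disks, as claimed.

The adjunction lifts to $\A$-modules. To find the image of $\A$, we use the rectilinear models of the operads \cite[\S3]{Ho}. The image is generated by the infinitesimal bimodule whose arity $j$ is the space of configurations of $k$ little disks and $j$ little half-disks in the half-disk. Let $C_k\simeq\Conf(k,\R^{n+1})$ be the configuration space modulo translations and positive dilations. Forgetting the full disks, and recording their centers, defines a map from this bimodule to $\E_n\times C_k$. It is an equivalence in each arity.

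Give $C_k$ the constant bimodule structure. The right action does not move the full disks, and the left action moves all of them by the same translation and dilation. So our map is a map of infinitesimal bimodules, and the second formula follows from \ref{pullout}.

It is enough to check the last claim for $\cat K=\cat S$. We have a map $\E_{n+1}(k)\to G_n\times C_k$. Its first component is obtained by precomposing with the unit $\un\to\B^{\otimes k}$. It is constant at the identity, because $\E_{n+1}(0)$ is contractible and the unit of $\B$ acts trivially. Its second component can be read off in arity zero. There it is composition with a map $\B\to\A$. The space of such maps is the contractible space of disks in the half-disk. So the second component is evaluation at the centers.
\end{proof}

\section{Natural operations}

Let $\cat T$ be the category of tensor categories under $\cat R$. Its objects are pairs $(\cat C,A)$ with $A$ an $\E_n$-algebra in $\cat C$. Its morphisms are tensor functors $F$ together with an equivalence $FA\simeq A'$. Let $\Gamma$ be the category of all sections of the cocartesian fibration over $\cat T$ with fibers $\cat C$. A section $S$ consists of objects $S(A)\in\cat C$ and coherent maps $FS(A)\to S(FA)$, which need not be invertible. Colimits and tensor products in $\Gamma$ are pointwise.

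Each $Q\in\cat R$ defines a cocartesian section $\underline Q$. We write $\int_M$ for $\underline{E_M}$.

Let $\pi:\cat T^\partial\to\cat T$ be the cocartesian fibration with fibers $\Act(A)$. Its fibers have terminal objects by \ref{sc}. These form a section $\sigma$, which is right adjoint to $\pi$. The section $\sigma$ is an $\E^\partial$-algebra $(Z,\underline\A)$ in $\Gamma$, and the value of $Z$ at $(\cat C,A)$ is $Z(A)$. This algebra is classified by a colimit preserving symmetric monoidal functor
\[\Psi:\cat R^\partial\to\Gamma,\qquad \Psi\B=Z,\qquad\Psi\iota_!Q=\underline Q.\]

\begin{defi}\label{def-nat}
The operad $\Nat$ of \emph{natural operations} is the $\cat K$-enriched endomorphism operad of the objects $Z$ and $\int_M$ of $\Gamma$. Thus $\Nat(S;S')=\Hom_\Gamma(S,S')$.
\end{defi}

Evaluation at $(\cat C,A)$ makes $Z(A)$ and the $\int_MA$ into an algebra over $\Nat$. By \ref{collar}, the functor $W\mapsto\Psi E_W$ sends $D$ to $Z$ and $M\times[0,1)$ to $\int_M$. It therefore gives a map of operads $\un[\KS_M]\to\Nat$. The resulting action on $(Z(A),\int_MA)$ is factorization homology with coefficients in $(Z(A),A)$, which is the construction of \cite[\S9]{Ho}.

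\begin{prop}\label{key}
For $X\in\cat R^\partial$ and $Q\in\cat R$, the map $\Map(X,\iota_!Q)\to\Map_\Gamma(\Psi X,\underline Q)$ is an equivalence.
\end{prop}

\begin{proof}
We write $Q$ for the image of $Q$ in any object of $\cat T$. View the objects of $\Act(A)$ as tensor functors $H:\cat R^\partial\to\cat C$, and let $\on{ev}_X:\Act(A)\to\cat C$ send $H$ to $HX$. This is natural in $(\cat C,A)$. It defines a section over $\cat T^\partial$ with $\sigma^*\on{ev}_X=\Psi X$. Since $\sigma^*$ is left adjoint to $\pi^*$, we have
\[\Map_\Gamma(\Psi X,\underline Q)\simeq\Map(\on{ev}_X,\pi^*\underline Q).\]
As $\underline Q$ is cocartesian, straightening identifies this with the space $\Theta$ of lifts of $\on{ev}_X$ through $\cat C_{/Q}\to\cat C$ that are natural in $(\cat C,A)$. The map of the proposition sends $f$ to the lift $H\mapsto Hf$.

For $m\geq0$, let $\cat R_m$ be the pushout of tensor categories
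\[\cat R\longleftarrow\{\text{right modules over }\E_n\otimes[m]\}\longrightarrow\{\text{right modules over }\E^\partial\otimes[m]\},\]
where $\otimes$ is the Boardman--Vogt product. The category of tensor functors $\cat R_m\to\cat C$ under $\cat R$ is $\on{Fun}([m],\Act(A))$. Let $H_0\to\dots\to H_m$ be the universal chain of tensor functors $\cat R^\partial\to\cat R_m$.

Regard categories as simplicial spaces, and write the space of maps between simplicial objects as an end. The functor of $m$-simplices of $\Act$ is corepresented by $\cat R_m$. Yoneda's lemma then gives
\[\Theta\simeq\lim_{\alpha:[j]\to[m]}\Theta_\alpha ,\]
where the limit is over the twisted arrow category of $\Delta$. Here $\Theta_\alpha$ is the space of lifts of the chain $H_{\alpha(0)}X\to\dots\to H_{\alpha(j)}X$ to $(\cat R_m)_{/Q}$. Hence $\Theta_\alpha\simeq\Map_{\cat R_m}(H_{\alpha(j)}X,Q)$. The indexing category is weakly contractible. So it suffices to show that each $H_i$ induces an equivalence
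\begin{equation}\label{Hi}
\Map(X,\iota_!Q)\to\Map_{\cat R_m}(H_iX,Q).
\end{equation}

Let $c:\cat R_m\to\cat R^\partial$ classify the constant chain at the identity, so that $cH_i\simeq\mathrm{id}$. The map from the universal chain to the constant chain at $H_m$ is a natural transformation $\mathrm{id}\to H_mc$. It becomes an identity after whiskering with $c$ or with $H_m$. Hence $c$ is left adjoint to $H_m$. Since $Q=H_m\iota_!Q$, the functor $c$ induces an equivalence $\Map(Y,Q)\to\Map(cY,\iota_!Q)$ for every $Y\in\cat R_m$. For $Y=H_iX$, this equivalence is a left inverse of \eqref{Hi}.
\end{proof}

\begin{lemm}\label{modules}
Let $\Phi$ be a colimit preserving symmetric monoidal functor on $\cat R^\partial$. Suppose that $\Map(X,\A)\to\Map(\Phi X,\Phi\A)$ is an equivalence for all $X$. Then $\Map_\A(P,\A)\to\Map_{\Phi\A}(\Phi P,\Phi\A)$ is an equivalence for all $\A$-modules $P$.
\end{lemm}

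\begin{proof}
The functor $\Phi$ preserves free modules, so the claim holds for them. Both sides send colimits in $P$ to limits, and every module is a colimit of free modules.
\end{proof}

\begin{lemm}\label{center}
For $Y\in\Gamma$, the action induces an equivalence $\Map_\Gamma(Y,Z)\to\Map_{\underline\A}(Y\otimes\underline\A,\underline\A)$.
\end{lemm}

\begin{proof}
For a small category $I$ over $\cat T$, the sections over $I$ form a tensor category $\Gamma_I$, and $\Gamma$ is the limit of the $\Gamma_I$. The category $\Act(\underline\A|_I)$ is the category of sections of $\pi$ over $I$. The section $\sigma|_I$ is pointwise terminal, hence terminal. Apply \ref{sc} in $\Gamma_I$ and pass to the limit.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Put $X=\B^{\otimes k}\otimes\iota_!E_M$, so that $\Psi X=Z^{\otimes k}\otimes\int_M$. We apply the three results above to $V\otimes X$ for all $V\in\cat K$. Proposition \ref{key} gives $\Hom_\Gamma(\Psi X,\int_N)\simeq\Hom(X,\iota_!E_N)$. Together with \ref{modules} and \ref{center}, it also gives $\Hom_\Gamma(\Psi X,Z)\simeq\Hom_\A(X\otimes\A,\A)$. The theorem now follows from \ref{universal}.
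\end{proof}

\section{Operations on ring spectra}

In this section $R$ is $\Sph$ or $\Q$. The tautological algebra $(B,A)$ in the category of functors from $\E^\partial$-algebras in $\Mod_R$ to $\Mod_R$ is classified by a functor $\Phi$ on $\cat R^\partial$. It sends $E_W$ to the functor $\int_W$.

The method of the next proof is that of co-derivatives and Euler maps, as in \cite{Ra}; compare also \cite[Theorem 6.26]{AC}. The point is that on configuration spaces the Euler maps are nilpotent, with an exponent that does not depend on the number of points.

\begin{prop}\label{fixed}
For $X\in\cat R^\partial$ and $W$ a framed $(n+1)$-manifold with boundary, the map $\Hom(X,E_W)\to\Hom(\Phi X,\int_W)$ is an equivalence. The same holds for right $\E_n$-modules, framed $n$-manifolds and functors on $\E_n$-algebras.
\end{prop}

\begin{proof}
The second statement is proved like the first, with one color in place of two. Both sides send colimits in $X$ to limits, so we may take $X=\B^{\otimes k}\otimes\A^{\otimes j}$. Put $l=k+j$. Then $\Phi X=T\circ V$, where
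\[V(B,A)=(B,\dots,B,A,\dots,A)\in\Mod_R^l,\qquad T(X_1,\dots,X_l)=X_1\otimes\dots\otimes X_l .\]
Let $L$ be the left adjoint of $V$ and let $F=\int_W\circ L$. By adjunction, $\Hom(\Phi X,\int_W)\simeq\Hom(T,F)$. The formula for free algebras gives
\[F(X_1,\dots,X_l)\simeq\bigoplus_{\mathbf a\in\mathbb N^l}\big(R[C_{\mathbf a}]\otimes X_1^{\otimes a_1}\otimes\dots\otimes X_l^{\otimes a_l}\big)_{h\Sigma_{\mathbf a}}.\]
Here $\Sigma_{\mathbf a}=\prod_i\Sigma_{a_i}$, and $C_{\mathbf a}$ is the space of framed embeddings in $W$ of $a_1+\dots+a_k$ disks and $a_{k+1}+\dots+a_l$ half-disks. The map of the proposition is induced by the inclusion of the summand $\mathbf a=(1,\dots,1)$.

Every $R$-module $Y$ is naturally the colimit of the modules $\Sigma^{-m}R\otimes\Sigma^\infty\Omega^\infty\Sigma^mY$. This uses that $R\otimes R\simeq R$. Moreover $\Omega^\infty\Sigma^mY=\Map(\Sigma^{-m}R,Y)$. So Yoneda's lemma gives
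\[\Hom(T,F)\simeq\lim_m\Sigma^{lm}\tilde F(\Sigma^{-m}R,\dots,\Sigma^{-m}R),\]
where $\tilde F$ is the summand of $F$ that is reduced in each variable. The transition maps are the assembly maps $\Sigma\tilde F(Y)\to\tilde F(\Sigma Y)$ in each variable.

The functor $\tilde F$ is the sum of the terms with all $a_i\geq1$. Let $\rho_{\mathbf a}=\bigoplus_i\R^{a_i}/\R$ be the sum of the reduced permutation representations. The assembly maps are induced by the diagonals $S^1\to S^{a_i}$. Our tower is therefore the direct sum of the towers
\[m\mapsto\big(R[C_{\mathbf a}]\otimes S^{-m\rho_{\mathbf a}}\big)_{h\Sigma_{\mathbf a}},\]
with transition maps induced by $S^0\to S^{\rho_{\mathbf a}}$.

Embed $W$ in some $\R^q$. If some $a_i\geq2$, the centers of the disks define an equivariant map $C_{\mathbf a}\to\rho_{\mathbf a}^{\oplus q}-0$. Scaling this map from $0$ to $\infty$ gives an equivariant nullhomotopy of $(C_{\mathbf a})_+\to(C_{\mathbf a})_+\wedge S^{q\rho_{\mathbf a}}$. So all $q$-fold transition maps in this tower are null. Since $q$ does not depend on $\mathbf a$, the same is true for the sum of these towers, whose limit is therefore zero. What remains is the constant tower $R[C_{(1,\dots,1)}]=\Hom(X,E_W)$.
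\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Apply \ref{fixed} with $W=N\times[0,1)$, using \ref{collar}(2). For module maps, take $N=\R^n$ and use \ref{modules}. In both cases we obtain the objects computed in \ref{universal}.
\end{proof}

\section{The case of associative algebras}

In this section $n=1$. Everything reduces to one acyclicity statement, which is in the spirit of \cite{BM}.

Let $C_r^p$ be the set of cyclic orders on the letters $x_0,\dots,x_p,y_1,\dots,y_r$. For $i\leq p$, let $d^i:C^p_r\to C_r^{p+1}$ replace $x_i$ by $x_ix_{i+1}$ and raise the higher indices. Let $d^{p+1}$ replace $x_0$ by $x_{p+1}x_0$. This defines a semi-cosimplicial set.

\begin{lemm}\label{words}
Let $V$ be an abelian group. If $r\geq1$, the complex $V[C_r^\bullet]$ is acyclic and the limit of $C^\bullet_r$ is empty. If $r=0$, the inclusion of the standard orders $(x_0\cdots x_p)$ induces an isomorphism on cohomology and a bijection on limits.
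\end{lemm}

\begin{proof}
For $w\in C^p_r$, let $J(w)\subset[p]$ be the set of $i$ such that the successor of $x_i$ in $w$ is not $x_{i+1}$. Indices are taken modulo $p+1$. Then $J(d^iw)$ is the image of $J(w)$ under the injection $[p]\to[p+1]$ that omits $i$. If $p\geq1$ and $i\notin J(w)$, then $w=d^iw'$ for a unique $w'$. The set $J(w)$ is empty only when $r=0$ and $w$ is the standard order.

It follows that every other $w$ is uniquely of the form $\alpha_*w_0$, where $\alpha:[m]\to[p]$ is an increasing injection and $J(w_0)=[m]$. So, apart from the standard orders, $C_r^\bullet$ is a disjoint union of corepresentable semi-cosimplicial sets $\Delta_{\mathrm{inj}}([m],\bullet)$ with $m\geq0$. These have empty limit.

An injection out of $[m]$ is determined by the lengths of the $m+2$ gaps in its image. This identifies $\Z[\Delta_{\mathrm{inj}}([m],\bullet)]$, up to a shift, with the $(m+2)$-fold tensor power of the contractible complex
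\[\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{1}\Z\xrightarrow{0}\cdots.\qedhere\]
\end{proof}

\begin{prop}\label{n=1}
Let $M$ be a framed $1$-manifold and let $N$ be $\R$ or $S^1$.
\begin{enumerate}
\item The map $\un[\Emb(M,N)]\to\Hom(E_M,E_N)$ is an equivalence.
\item The unit $\un\to G_1$ is an equivalence. If $M\neq\varnothing$, then $\Hom_{\Ib}(E_M\otimes\A,\A)\simeq\un[\varnothing]$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $E_{S^1}$ is the realization of the cyclic bar construction of $\A$ \cite[Theorem 5.5.3.11]{HA}. So if $M'\neq\varnothing$, then $E_{M'}$ is a colimit of objects $\A^{\otimes r}$ with $r\geq1$. If $M$ contains no circle, (1) is Yoneda's lemma. It is therefore enough to prove (1) for $M=S^1\sqcup\R^{\sqcup r}$ and (2) for $M=\R^{\sqcup r}$, with $r\geq0$. The cyclic and the two-sided bar constructions give
\begin{align*}
\Hom(E_{S^1}\otimes\A^{\otimes r},E_N)&\simeq\on{Tot}\,\un[\Emb(\R^{\sqcup(\bullet+1+r)},N)],\\
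\Hom_{\Ib}(\A^{\otimes r}\otimes\A,\A)&\simeq\on{Tot}\,\un[\E_1(\bullet+r)].
\end{align*}
We may forget the codegeneracies. Cutting cyclic orders at $x_0$ identifies the second semi-cosimplicial space with $C_r^\bullet$. For $N=\R$, cutting at $y_{r+1}$ identifies the first with $C^\bullet_{r+1}$. For $N=S^1$, the first has $\pi_0=C_r^\bullet$. In that case the rotation group acts compatibly with the cofaces, and each component is equivalent to a free orbit.

Over $R$, the homotopy groups thus form one of the complexes of \ref{words}, with $V=\pi_*R$ or $V=R_*(S^1)$. The Bousfield--Kan spectral sequence is concentrated in filtration zero at the second page, so it converges. Hence the totalization vanishes, except in two cases: $r=0$ in the second formula, and $r=0$, $N=S^1$ in the first. In these two cases it is equivalent to its term of degree $0$.

Over $\cat S$ we reach the same conclusion, with ``is empty'' in place of ``vanishes''. Indeed, only the components of the standard orders contribute, and the cofaces between these are equivalences.

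Finally, $\E_1(0)$ is a point and $\Emb(S^1,S^1)\to\Emb(\R,S^1)$ is an equivalence. In the other cases of (1) that we considered, $\Emb(M,N)$ is empty.
\end{proof}

\begin{theo}\label{dim1}
Let $n=1$ and let $\cat K$ be $\cat S$ or any $\Mod_R$. Let $\mathcal O$ be the operad of framed embeddings with colors $D$, $\R\times[0,1)$ and $S^1\times[0,1)$. Then $\un[\mathcal O]$ is the operad of all natural operations on $Z(A)$, $A$ and $\int_{S^1}A$. In particular $\KS$ is complete.
\end{theo}

\begin{proof}
Combine theorem \ref{A}, proposition \ref{n=1} and lemma \ref{collar}(1).
\end{proof}

For the pair $(Z(A),\int_{S^1}A)$, the only operations outside $\KS$ are thus those obtained by inserting the unit $\un\to\int_{S^1}A$.

\begin{coro}\label{thh}
The circle action gives an equivalence from $\Sph[S^1]$ to the endomorphism spectrum of $\mathrm{THH}$ as a functor from associative ring spectra to spectra.
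\end{coro}

\begin{proof}
By \ref{fixed} this spectrum is $\Hom(E_{S^1},E_{S^1})$. By \ref{n=1} the latter is $\Sph[\Emb(S^1,S^1)]\simeq\Sph[S^1]$.
\end{proof}

\section{Higher dimensions}

From now on $n\geq2$. By theorem \ref{A}, the operad $\KS_M$ is complete if and only if both maps
\[\un\to G_n,\qquad \un[\Emb(M,M)]\to\Hom(E_M,E_M)\]
are equivalences. The first one alone decides whether $\un[\E_{n+1}]$ is the operad of all natural operations on $Z$.

\subsection*{Delooping}

\begin{theo}[{\cite[\S1.4]{DT}}]\label{deloop}
Let $\E_n\to\mathcal P$ be a map of operads in spaces, with $\mathcal P(0)$ and $\mathcal P(1)$ contractible. Then $\Map_{\Ib}(\E_n,\mathcal P)\simeq\Omega^{n+1}\Map_{\cat{Op}}(\E_n,\mathcal P)$.
\end{theo}

The statement in \cite{DT} assumes that $\mathcal P(0)$ is a point. This can be arranged by the rectification theorem of \cite{Mo}.

Let $L$ be a functor from finite homotopy types to spaces that preserves finite products. There is a canonical map $Y\to LY$, and $L\E_n$ is an operad under $\E_n$. Put $G(L)=\Map_{\Ib}(\E_n,L\E_n)$. Let $e:SO(n)\to S^{n-1}$ be an orbit map.

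\begin{lemm}\label{test}
\begin{enumerate}
\item If all the spaces $L\E_n(j)$ are $1$-truncated, then $G(L)$ is contractible.
\item If $Le$ is nonzero on $\pi_i$ for some $i\geq n+1$, then $G(L)$ is not contractible.
\end{enumerate}
\end{lemm}

\begin{proof}
We use \ref{deloop}. The space $\Map_{\cat{Op}}(\E_n,L\E_n)$ is a limit of spaces of maps into the $L\E_n(j)$. In case (1) it is therefore $1$-truncated.

The group $SO(n)$ acts on the little disks operad, so $LSO(n)$ acts on $L\E_n$. This gives based maps
\[LSO(n)\to\Map_{\cat{Op}}(\E_n,L\E_n)\to L\E_n(2)\simeq LS^{n-1},\]
the second of which is evaluation at a point of $\E_n(2)$. The composite is $Le$. In case (2), the middle space thus has nonzero $\pi_i$.
\end{proof}

\begin{lemm}\label{orbit}
The map $\pi_i(e)\otimes\Q$ is nonzero for some $i\geq1$. If $n\geq3$ and $p$ is a prime, then $\pi_i(e)\otimes\Z_p$ is nonzero for some $i\geq n+1$.
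\end{lemm}

\begin{proof}
We use classical facts about homotopy groups of spheres \cite{To}.

Let $n$ be odd. The group $\pi_{2n-3}S^{n-1}$ is infinite and $\pi_{2n-4}SO(n-1)$ is finite. So $\pi_{2n-3}(e)\otimes\Q\neq0$. This proves the first claim, and the second for $n\geq5$. For $n=3$, the map $\pi_{2p}(e)$ is an isomorphism and $\pi_{2p}S^2$ contains an element of order $p$.

Let $n$ be even. The composite of $e$ with the clutching function $S^{n-1}\to SO(n)$ of $TS^n$ has degree $\pm2$. This proves the first claim. For the second, note that $\pi_*S^3$ contains a $p$-primary class whose double is stably nonzero. One takes $\alpha_1\in\pi_{2p}S^3$ for $p$ odd and $\nu'\in\pi_6S^3$ for $p=2$. Its suspension lies in $\pi_iS^{n-1}$ for some $i\geq n+2$, and is not killed by a map of degree $\pm2$.
\end{proof}

\subsection*{Coefficients in spaces}

\begin{proof}[Proof of theorem \ref{B}(1) and (2)]
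The case $n=1$ is \ref{dim1}. For $n\geq3$, lemmas \ref{test}(2) and \ref{orbit} with $L=\mathrm{id}$ show that $G_n$ is not contractible.

For $n=2$ the spaces $\E_2(j)$ are aspherical, so $G_2$ is contractible by \ref{test}(1). By \eqref{sifted}, we have $\Hom(E_M,E_M)\simeq\lim_U\Emb(U,M)$. The space $\Emb(U,M)$ is the homotopy pullback of the space of smooth embeddings and of $\Map(U,M)$ over the space of bundle maps $TU\to TM$. For the last two spaces, the limit over $U$ is the value at $M$. For smooth embeddings the same holds by the theorem of Krannich and Kupers \cite{KK}, which says that embedding calculus converges for embeddings between compact surfaces. So the limit is $\Emb(M,M)$.
\end{proof}

\subsection*{Linear coefficients}
Define a spectrum
\[\mathcal H=\colim_{(F_j\to\E_n)\in\cat I_{/\E_n}}\Sph^{\E_n(j)}.\]
The spaces $\E_n(j)$ have finite homotopy type, so over any $R$ we have $G_n\simeq\Hom(\mathcal H,R)$. The indexing category is weakly contractible by \ref{lem-sifted}. Hence the maps $\E_n(j)\to*$ induce a map $\Sph\to\mathcal H$, whose cofiber we denote $\overline{\mathcal H}$. The dual map $G_n\to R$ is a retraction of the unit. Therefore
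\begin{equation}\label{split}
G_n\simeq R\oplus\Hom(\overline{\mathcal H},R).
\end{equation}

\begin{prop}\label{field}
Let $\Bbbk$ be a field. Then $\overline{\mathcal H}\otimes\Bbbk=0$ if and only if $n=2$ and $\Bbbk$ has positive characteristic.
\end{prop}

\begin{proof}
For a presheaf of spaces $P$ on $\cat I$, we can form the colimit of the cochain algebras $\Bbbk^{\E_n(j)}$ over $\cat I_{/P}$ either in $\Bbbk$-modules or in $\E_\infty$-$\Bbbk$-algebras. The two results agree when $P$ is representable, and both preserve sifted colimits in $P$. By \ref{lem-sifted} they agree for $P=\E_n$. So $\mathcal H\otimes\Bbbk$ is an $\E_\infty$-algebra. For every $\E_\infty$-$\Bbbk$-algebra $\Lambda$ we get
\[\Map_{\E_\infty}(\mathcal H\otimes\Bbbk,\Lambda)\simeq G(L_\Lambda),\qquad\text{where }L_\Lambda Y=\Map_{\E_\infty}(\Bbbk^Y,\Lambda).\]
The functor $L_\Lambda$ preserves finite products by the K\"unneth formula. By Yoneda's lemma, $\overline{\mathcal H}\otimes\Bbbk=0$ if and only if $G(L_\Lambda)$ is contractible for all $\Lambda$. The vanishing depends only on the characteristic, so we may take $\Bbbk=\Q$ or $\overline{\mathbb F}_p$.

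\emph{Characteristic zero.} Let $\Lambda=\Q\oplus\Sigma^{n+1}\Q$ be the trivial square zero extension. Let $Y$ be $SO(n)$ or $S^{n-1}$. The fibration $L_\Lambda Y\to L_\Q Y$ has a section. Its fiber is the space of maps from the derived indecomposables of $\Q^Y$ to $\Sigma^{n+1}\Q$. By Sullivan's theory, these indecomposables are dual to $\pi_*Y\otimes\Q$. So $\pi_iY\otimes\Q$ is a natural summand of $\pi_{i+n+1}L_\Lambda Y$ for $i\geq1$. By \ref{orbit} and \ref{test}(2), the space $G(L_\Lambda)$ is not contractible.

\emph{Characteristic $p$ and $n\geq3$.} Take $\Lambda=\Bbbk=\overline{\mathbb F}_p$. By Mandell's theorem \cite{Ma}, $L_\Lambda Y$ is the $p$-completion of $Y$ when $Y$ is connected, nilpotent and of finite type. Again \ref{orbit} and \ref{test}(2) apply.

\emph{Characteristic $p$ and $n=2$.} By \ref{test}(1), it suffices to show that $L_\Lambda\E_2(j)$ is $1$-truncated for all $\Lambda$ and $j$. The space $\E_2(j)$ is the classifying space of the pure braid group. This group has the same mod $p$ cohomology as its pro-$p$ completion \cite[\S5]{LS}. Hence $\Bbbk^{\E_2(j)}$ is the filtered colimit of the algebras $\Bbbk^{BQ}$, where $Q$ runs over its finite $p$-group quotients. It is therefore enough to show that $\Map_{\E_\infty}(\Bbbk^{BQ},\Lambda)$ is $1$-truncated.

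Consider $1$-types with finitely many components and with finite $p$-groups as fundamental groups. By the convergence of the Eilenberg--Moore spectral sequence \cite{Dw}, cochains take homotopy pullbacks of such spaces to pushouts of $\E_\infty$-algebras. Applying this twice gives
\[S^2\otimes\Bbbk^{BQ}\simeq\Bbbk^{\Map(S^2,BQ)}\simeq\Bbbk^{BQ}.\]
So the space $X=\Map_{\E_\infty}(\Bbbk^{BQ},\Lambda)$ satisfies $X\simeq\Map(S^2,X)$ through the constant maps. This says that it is $1$-truncated.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}(3)]
The case $n=1$ is \ref{dim1}, so let $n\geq2$. Suppose first that $\Hom(\Q,R)\neq0$. This includes $R=\Sph$, since $\on{Ext}(\Q,\Z)\neq0$. We have
\[\Hom(\Q,\Hom(\overline{\mathcal H},R))\simeq\Hom(\overline{\mathcal H}\otimes\Q,\Hom(\Q,R)).\]
By \ref{field}, the right side is the mapping spectrum between two nonzero rational spectra. It is therefore nonzero, and \eqref{split} shows that $R\to G_n$ is not an equivalence.

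Now let $R$ be a nonzero ring with $\Hom(\Q,R)=0$. It is not rational, so the cofiber $R/p$ is nonzero for some prime $p$. Some shift of $\mathbb F_p$ is then a retract of $R/p$. Consequently,
\begin{itemize}
\item[$(*)$] any exact functor on spectra that vanishes on $R$ also vanishes on $\mathbb F_p$.
\end{itemize}
If $n\geq3$, then $\Hom(\overline{\mathcal H},\mathbb F_p)\neq0$ by \ref{field}, so $\Hom(\overline{\mathcal H},R)\neq0$. If $n=2$, then \ref{field} shows that $\overline{\mathcal H}\otimes\Z$ is a sum of shifts of $\Q$, so $\Hom(\overline{\mathcal H},R)=0$. This proves the statement about $Z$.

It remains to show that $\KS_M$ is not complete in this last case, where $n=2$. Then $M$ is a torus. Suppose that
\[V\otimes\Emb(M,M)_+\to\lim_{U}V\otimes\Emb(U,M)_+\]
is an equivalence for $V=R$. By $(*)$ it is an equivalence for $V=\mathbb F_p$. The target is then the linear dual of $\colim_U\mathbb F_p^{\Emb(U,M)}$, so its $\pi_0$ is finite or uncountable. To get a contradiction, we show that $\pi_0\Emb(M,M)$ is countably infinite.

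This set maps to $\pi_0\on{Diff}(M)=GL_2(\Z)$ with countable fibers. The image is the stabilizer of the homotopy class of the framing. The classes of framings with a given orientation form $H^1(M;\Z)\cong\Z^2$, with the translation invariant framing as origin. The group $SL_2(\Z)$ acts linearly on this lattice, and every vector has an infinite stabilizer.
\end{proof}

\end{document}
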